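# Mesoscopic Field Theory of the Fiber Bundle Model with a Load Sharing Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near its critical load, the equal load sharing fiber bundle model reduces to the equation $\partial_t\eta=J-\eta^2$, which contains neither space nor noise. We derive the field theory that supplies both. For $N$ fibers in $d$ dimensions, sharing load over a large range through a kernel of index $\alpha\ge d/2$, we prove that the recursive dynamics converges to $\partial_s\eta=-D(-\Delta)^{\alpha/2}\eta+J-{:}\eta^2{:}+\Gamma\xi$, where $\xi$ is a quenched white noise. The thresholds and the kernel enter only through $\alpha$, $D$ and $\Gamma$. The equation determines the damage field, the failure time, which is of order $N^{1/4}$, and the strength, whose limit law is not Gaussian. For a planar bundle with $1/r^3$ load sharing the square must be renormalized, and the critical load acquires a logarithmic shift which we compute.

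## I. Introduction

The field theory of a phase transition is usually guessed from symmetry. A derivation from the microscopic rules gives more, since it fixes the noise, the coefficients and the position of the critical point. Such a derivation exists, for instance, for the planar Ising model with Kac interactions [1].

Fiber bundles are among the simplest models of rupture [2]. Under equal load sharing (ELS), all intact fibers carry the same load. The strength is then asymptotically Gaussian [3], and the relaxation obeys a recursion with a critical point [4] that resembles a spinodal [5]. Finite-size relaxation times [6] and models with a variable range of load sharing [7,8] have been studied mainly by simulation and scaling arguments.

Hendrick, Pradhan and Hansen [9] reduced the critical ELS recursion to

$$\partial_t\eta=J-\eta^2, \tag{1}$$

where $\eta$ and $J$ measure the distances of the density and the load from their critical values. They identified (1) as the gradient flow of the Hamiltonian of spinodal nucleation [10], and left open both the spatial theory and the noise.

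Other systems suggest an answer. A cubic theory in a quenched random field has been argued to describe the dynamical glass transition [11,12] and the hybrid transition of bootstrap percolation [13]. Its limitations in infinite volume are discussed in [14]. We know of no derivation of such a theory from the breaking rule of a fiber bundle.

Our aim is to give this derivation, with a proof of convergence that runs from the intact bundle to its collapse. We borrow the decomposition of Da Prato and Debussche [15], the use of monotonicity in approximation schemes [16], and a martingale of the kind used for bootstrap percolation [17]. The collapse rests on complete blow-up in the sense of Baras and Cohen [18], which we obtain with the $L^p$ method of Weissler [19].

Section II defines the model and Section III states the result. Section IV solves the limiting equation, Section V identifies the noise, and Section VI proves convergence. Section VII returns to nucleation theory and to ELS. The last section discusses the scope of the result.

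## II. Recursive dynamics with a load sharing range

We place $N=L^d$ fibers at the sites $x_j$ of the lattice $L^{-1}\mathbb Z^d$ in the unit torus. Their thresholds $\tau_j>0$ are independent, with a common continuous law having finite moments of all orders. Let $Q(f)=\Pr(\tau\ge f)$. We assume that $fQ(f)$ attains its maximum $\sigma_c$ at a single point $f_c$, that $Q$ is $C^3$ near $f_c$, and that the maximum is nondegenerate. Put

$$n_c=Q(f_c),\qquad a=-\frac{f_c^2\,(fQ)''(f_c)}{2\sigma_c}>0,\qquad v^2=\frac{1-n_c}{n_c},\qquad \Gamma=\frac{av}{4}. \tag{2}$$

Uniform and Weibull thresholds qualify. For the uniform law used in [9], $a=v=1$ and $\sigma_c=\Gamma=1/4$.

Load sharing is described by an even, positive probability density $\varphi$ on $\mathbb R^d$ and an index $0<\alpha\le2$. We assume:

- **(K1)** $\varphi$ lies below a bounded, integrable, radially decreasing function.
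- **(K2)** $\hat\varphi(p)=1-|p|^\alpha+o(|p|^\alpha)$ as $p\to0$, and $\hat\varphi$ decays faster than any power.
- **(K3)** $\|\nabla\varphi^{*m}\|_{L^1}\le Cm^{-1/\alpha}$ for all $m\ge1$.

The stable densities $\hat\varphi=e^{-|p|^\alpha}$ are examples. They include the Gaussian and, for $d=2$ and $\alpha=1$, the kernel $(2\pi)^{-1}(1+r^2)^{-3/2}$. The latter has the $1/r^3$ tail of the stiffness of an elastic half-space.

Let $R$ be the range in lattice units and $\ell=R/L$. We write $K$ for the periodization of $\ell^{-d}\varphi(x/\ell)$, and also for convolution with it. Its Fourier coefficients are $\hat K_k=\hat\varphi(2\pi\ell k)$.

A load $N\sigma$ is applied uniformly to the clamp. Each point $x$ passes its share to the intact fibers in proportion to $K(x-x_j)$. If $n_j(t)\in\{0,1\}$ indicates that fiber $j$ is intact, then $n_j(0)=1$ and

$$\rho(x,t)=\frac1N\sum_jn_j(t)K(x-x_j),\qquad f_j(t)=\sigma\!\int\frac{K(x-x_j)}{\rho(x,t)}\,dx,\qquad n_j(t+1)=\mathbf 1\{\tau_j\ge f_j(t)\}. \tag{3}$$

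The total load is conserved, $\sum_jn_jf_j=N\sigma$, and $K\equiv1$ gives ELS. Removing fibers increases every load, so the rule is monotone and broken fibers stay broken.

The *failure time* $t_f$ is the first time at which no fiber is intact. The *strength* $\sigma_N$ is the supremum of the loads for which $t_f=\infty$.

## III. Mesoscopic equation

By (1), a density deviation $\epsilon$ relaxes in $1/\epsilon$ steps and competes with a load offset $\epsilon^2$. Sample fluctuations are of order $N^{-1/2}$, and load crosses the sample in $\ell^{-\alpha}$ steps. To balance these effects we fix $D>0$ and choose

$$\epsilon=N^{-1/4},\qquad \ell^\alpha=D\epsilon,\qquad\text{so that}\quad R=D^{1/\alpha}L^{1-d/(4\alpha)}. \tag{4}$$

We assume throughout that $d\le2\alpha$. This covers $d\le4$ for short-ranged kernels and $d\le2$ for $\alpha=1$. The order parameter $\eta_N$ and the control parameter $J$ are defined by

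$$\rho=n_c\Big(1+\frac{2\epsilon}{a}\eta_N\Big),\qquad \sigma=\sigma_c\Big(1-\frac{4\epsilon^2}{a}(J+C_N)\Big), \tag{5}$$

where

$$C_N=\sum_{k\ne0}\chi_k^2\hat K_k^2,\qquad \chi_k=\frac{2\epsilon\Gamma\hat K_k}{1-\hat K_k^2}. \tag{6}$$

Let $\mathcal L=D(-\Delta)^{\alpha/2}$, with eigenvalues $\omega_k=D|2\pi k|^\alpha$. By (K2), $1-\hat K_k^2\ge c\min(1,\epsilon\omega_k)$. Hence $\chi_k\to\Gamma/\omega_k$, $|\chi_k|\le C|\hat K_k|^{1/2}|k|^{-d/2}$ and $C_N=O(\ln N)$.

In the time $s=2\epsilon t$, the mesoscopic equation is

$$\boxed{\;\partial_s\eta=-\mathcal L\eta+J-{:}\eta^2{:}+\Gamma\xi(x),\qquad \eta(0^+)=+\infty,\;} \tag{7}$$

where $\xi$ is a time-independent Gaussian white noise of unit strength.

To give it a meaning, let $X$ be the field with $\hat X_k=\Gamma\hat\xi_k/\omega_k$ and $\hat X_0=0$. Let $W$ be its Wick square, the limit of $X_{\le m}^2-\mathbb EX_{\le m}^2$, where $X_{\le m}$ keeps the modes $|k|\le m$. We set $\eta=X+w$ and ${:}\eta^2{:}=W+2Xw+w^2$, so that

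$$\partial_sw=-Hw+J_0-W-w^2,\qquad H=\mathcal L+2X,\qquad J_0=J+\Gamma\hat\xi_0. \tag{8}$$

The initial condition means $\min_xw\to+\infty$ as $s\to0$.

For $d<2\alpha$ the field $X$ is continuous, ${:}\eta^2{:}=\eta^2-\mathbb EX^2$, and $C_N\to\mathbb EX^2$. The Wick ordering and $C_N$ can then both be dropped. For $d=2\alpha$ the field is log-correlated and both are needed.

Section IV shows that (7) has a unique solution, with a lifetime $T\in(0,\infty]$. It also gives a finite random number $J_c$ such that $T<\infty$ for $J<J_c$ and $T=\infty$ for $J>J_c$. This $J_c$ is the threshold for the existence of a stationary solution. Since $J_c+\Gamma\hat\xi_0$ is independent of $\hat\xi_0$, the law of $J_c$ has a density.

**Theorem.** *The bundles for all $L$ and the noise $\xi$ can be realized on one probability space so that, for each fixed $J$, almost surely as $L\to\infty$:*

1. *$\eta_N(\lfloor s/2\epsilon\rfloor)\to\eta(s)$ in the Hölder–Besov space $\mathcal C^{-\alpha/10}$, uniformly on compact subsets of $(0,T)$.*
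2. *If $J<J_c$, then $2N^{-1/4}t_f\to T$. If $J>J_c$, then $t_f=\infty$ for all large $L$.*
3. *The strength is*
$$\sigma_N=\sigma_c\Big[1-\frac{4}{a\sqrt N}\big(C_N+J_c+o(1)\big)\Big]. \tag{9}$$

## IV. Solutions of the mesoscopic equation

We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_r$ for the norm of $\mathcal C^r=B^r_{\infty,\infty}$. Put $\kappa=\alpha/10$ and $\beta=\alpha/5$. We use the standard estimates [20]

$$\|gw\|_{-\kappa}\le C\|g\|_{-\kappa}\|w\|_\beta,\qquad \|e^{-s\mathcal L}g\|_{r+b}\le C(1+s^{-b/\alpha})\|g\|_r\quad(b\ge0). \tag{10}$$

By (K3) and Bernstein's lemma, the second estimate also holds for $K^m$, with $s=m\epsilon$ and $0\le b\le1$.

This section is deterministic. It uses only that $X,W\in\mathcal C^{-\kappa/2}$, which Lemma 5 provides.

For $0<M\le\infty$ let $q_M(w)=\max(w,-M)^2$, and consider

$$\partial_sw=-Hw+J_0-W-q_M(w). \tag{11}$$

The case $M=\infty$ is (8). By (10) and Picard iteration, initial data in $\mathcal C^{2\beta}$ have a unique maximal mild solution in $\mathcal C^\beta$, depending continuously on all the data.

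Treat $q_M(w)$ as a source and apply the singular Gronwall lemma. A bound on $\|w\|$ over a time interval then gives a bound on $\|w\|_{2\beta}$ away from its left end. A solution therefore lasts as long as it stays bounded. The comparison principles used below are classical for smooth $X,W$, and extend by mollification.

### Linear estimates

**Lemma 1.** *The semigroup $P_s=e^{-sH}$ preserves positivity. For $0<s\le1$ and $1\le p\le q\le\infty$,*

$$\|P_s\|_{L^p\to L^q}\le Cs^{-2(1/p-1/q)},\qquad P_sg\ge c_s\int g\quad(g\ge0),$$

*where $c_s$ is bounded below by a positive constant on each compact subset of $(0,1]$.*

*Proof.* It suffices to treat smooth $X$, with constants depending only on $\|X\|_{-\kappa}$. The Feynman–Kac formula shows that $P_s$ is positive and symmetric.

Since $d\le2\alpha$, we have $L^4\subset\mathcal C^{-\alpha/2}$. Duhamel's formula and Gronwall's lemma give $\|P_sg\|_\beta\le Cs^{-7/10}\|g\|_{L^4}$. Inserting this back into Duhamel's formula gives $\|P_sg\|\le Cs^{-1/2}\|g\|_{L^4}$. In the same way, $\|P_sg\|\le C\|g\|$.

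By duality and interpolation, the bound $Cs^{-1/2}$ holds for each arrow in $L^1\to L^{4/3}\to L^2\to L^4\to L^\infty$. Composition gives the case $(1,\infty)$, and interpolation gives the others.

Let $P_s^-$ be the semigroup with $-X$ in place of $X$. The Cauchy–Schwarz inequality in the Feynman–Kac formula gives $(e^{-s\mathcal L}g)^2\le P_sg\cdot P_s^-g$. The kernel of $e^{-s\mathcal L}$ is continuous and positive, and $P_s^-g\le Cs^{-2}\int g$. The lower bound follows. ∎

### Barriers

By (10), $(\mathcal L+\lambda)^{-1}$ maps $\mathcal C^{-\kappa}$ to $\mathcal C^\beta$ with norm $O(\lambda^{-7/10})$. For large $\lambda$, a Neumann series therefore solves

$$(H+\lambda)h=\lambda,\qquad (H+\lambda)y=-W,$$

with $\|h-1\|_\beta$ and $\|y\|_\beta$ as small as we wish. We take both below $1/10$. At $w=y+Ah$, with $A$ a constant, the right side of (8) equals

$$\Phi(A)=J_0+\lambda y+\lambda A(h-1)-(y+Ah)^2. \tag{12}$$

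There is an $A_0$ such that $-\frac32A^2h\le\Phi(A)\le-\frac12A^2h$ for $|A|\ge A_0$. In that range, $y+A(s)h$ is a supersolution if $\dot A=-A^2/2$ and a subsolution if $\dot A=-3A^2/2$.

**Proposition 2.** *Equation (11) has a unique maximal solution $w^M$ starting from $+\infty$. It is nonincreasing in $s$ and nondecreasing in $J$. It is the limit of the solutions starting from a constant $B\to\infty$, and it is global if $M<\infty$. Let $w=w^\infty$, with lifetime $T$.*

- *(a) If $T<\infty$, then $\max_xw^M(s)\to-\infty$ as $M\to\infty$, for every $s>T$.*
- *(b) $T=\infty$ if and only if (8) has a stationary solution.*
- *(c) $J_c=\inf\{J:T=\infty\}$ is finite.*

*Proof.* The solutions starting from $B$ increase with $B$. The barriers place their limit between $1/(2s)$ and $3/s$ for $s\le s_0$, with $s_0$ small. The $\mathcal C^{2\beta}$ bound makes the limit a solution.

If $w$ and $\tilde w$ both start from $+\infty$, comparison gives $w(s+r)\le\tilde w(s)$ for every $r>0$. This proves uniqueness and monotonicity in $s$. Monotonicity in $J$ also follows from comparison. For $M<\infty$ the term $q_M(w^M)$ is bounded on $s\ge s_0$, so the solution is global.

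Write $w_-=\max(-w,0)$. *We claim that if $w_-$ is bounded in $L^2$ on $[s_0,T)$, then $w$ is bounded there.*

Choose $A$ so that $u=y+Ah-w\ge0$ for $s\ge s_0$. Then $u$ increases to some $u_T\in L^2$. By (12), for $0<r\le1$,

$$u(s+r)\le P_ru(s)+C\int_0^rP_{r-r'}\big[1+u(s+r')^2\big]\,dr'. \tag{13}$$

Lemma 1 and the density of bounded functions in $L^2$ give

$$\vartheta(r_0):=\sup_{r\le r_0}r^{1/3}\|P_ru_T\|_{L^3}\to0\qquad(r_0\to0).$$

Let $\mathcal N(r)=\sup_{r'\le r}r'^{1/3}\|u(s+r')\|_{L^3}$. Using the $L^{3/2}\to L^3$ bound in (13), we get for $r\le r_0$ and $s+r<T$

$$\mathcal N(r)\le\vartheta(r_0)+Cr_0+C\mathcal N(r)^2.$$

The function $\mathcal N$ is continuous and vanishes at $0$. It therefore stays below $2\vartheta(r_0)+2Cr_0$ for a small $r_0$ independent of $s$. So $u$ is bounded in $L^3$. Two more uses of (13) bound it in $L^5$ and then in $L^\infty$, with the integrable time singularities $14/15$ and $4/5$. This proves the claim.

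Now take $s_0\le s_1<T$ and $M\ge\|w_-(s_1)\|$. Then $w^M=w$ up to time $s_1$. Afterwards $q_M(w^M)\ge w_-(s_1)^2$, by monotonicity in time. Duhamel's formula for $w^M-y$ and Lemma 1 give

$$w^M(s_1+r)\le C-c'_r\int w_-(s_1)^2\qquad(0<r\le1), \tag{14}$$

where $C$ and $c'_r>0$ are independent of $s_1$ and $M$.

If $T<\infty$, the claim shows that the integral diverges as $s_1\to T$. Taking $r=\min(1,s-T)$ proves (a).

Suppose $T=\infty$ and $w$ is unbounded. Then (14), with $M=\infty$, eventually gives $w\le y-A_0h$. The upper barrier then reaches $-\infty$ in finite time, a contradiction. So $w$ is bounded in $\mathcal C^{2\beta}$ on $s\ge s_0$ and decreases to a stationary solution. Conversely, a stationary solution is a lower barrier. This proves (b).

For large $J$ we have $\Phi(0)\ge0$, so $y$ is a lower barrier. For very negative $J$ we have $\Phi(A)\le-(1+A^2)h/4$ for all $A$, so $y+h\cot(s/4)$ is an upper barrier. This proves (c). ∎

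## V. Origin of the noise

The load on a fiber depends on the thresholds of all the fibers, so the disorder cannot simply be averaged. We separate a frozen part of the noise from a small remainder.

The notation $x\lesssim y$ means $x\le C(\ln N)^Cy$. A quantity is *negligible* if it is $O(N^{-p})$ for every $p$. For weights $u_j$ we write $\mu_u=N^{-1}\sum_ju_j\delta_{x_j}$.

Set $\Lambda=\ell^{-1.01}$. Then $\Lambda\ll L$, because $L\ge c\ell^{-2}$, and $\hat K_k$ is negligible for $|k|\ge\Lambda/3$. In an expression $K[\mu_u\,K\phi\,K\psi]$ with bounded weights, we may thus drop the modes $|k|>\Lambda$ of $\mu_u$ at negligible cost. In particular, the lattice measure $\mu_1$ may be replaced by $1$.

### An auxiliary bundle

Let $\theta=\epsilon^{1/4}$ and $f_\pm=f_c(1\pm\theta)$. The auxiliary bundle has states $\tilde n_j(t)=\mathbf 1\{\tau_j\ge\tilde f_j(t)\}$. Here $\tilde f_j(0)=f_-$, and $\tilde f_j(t+1)$ is the load (3) of the state $\tilde n(t)$, clipped to $[f_-,f_+]$. By induction, $\tilde f_j(t)$ is nondecreasing in $t$.

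Given the history up to time $t$, the thresholds of the intact fibers are independent. Each is conditioned only on $\tau_j\ge\tilde f_j(t)$. Hence

$$Z_j(t)=\tilde n_j(t)/Q(\tilde f_j(t))$$

are bounded martingales with conditionally independent increments. For each $j$, the conditional variances of the increments sum to at most $C[Q(f_-)-Q(f_+)]\le C\theta$. We write

$$Z_j(t)=1+z_j+\zeta_j(t),\qquad z_j=\mathbf 1\{\tau_j\ge f_c\}/n_c-1.$$

The $z_j$ are independent and centered, with variance $v^2$. The $\zeta_j(0)$ are independent and centered, with variance $O(\theta)$.

Let $\xi_N$ consist of the modes $|k|\le\Lambda$ of $\mu_z/(v\epsilon^2)$. Define $X_N$ by $\hat X_{N,k}=\chi_k\hat\xi_{N,k}$ and $\hat X_{N,0}=0$, and put $Y_N=v\epsilon\xi_N/2$. The remainder $\zeta$ drives the field

$$U(t+1)=e^{-\epsilon}K^2U(t)+\frac a{2\epsilon}K\mu_{\zeta(t+1)},\qquad U(0)=0. \tag{15}$$

**Lemma 3.** *Outside an event of negligible probability, for all $t\le N+1$ and all bounded $\phi,\psi$,*

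$$\max_j\tau_j\le\epsilon^{-1/4},\qquad \sup_f\|K\mu_{\mathbf 1\{\tau\ge f\}}-Q(f)\|\lesssim\epsilon, \tag{16}$$

$$\|K[\mu_zK\phi K\psi]\|\lesssim\epsilon\|\phi\|\|\psi\|,\qquad \|K[\mu_{\zeta(t)}K\phi K\psi]\|\lesssim\epsilon^{9/8}\|\phi\|\|\psi\|, \tag{17}$$

$$\|X_N\|\lesssim1,\qquad \|U(t)\|\lesssim\epsilon^{1/8}. \tag{18}$$

*Proof.* We use Freedman's inequality [21]. A martingale starting at $0$, with increments at most $B$ in modulus and predictable variance at most $V$, exceeds $x$ in modulus with probability at most $2\exp[-x^2/(2V+2Bx/3)]$.

Take deterministic weights $c_j(t)$ and put $\bar c_j=\sum_t|c_j(t)|$. Write $\zeta_j(t)=\zeta_j(0)+Z_j(t)-Z_j(0)$, and reveal the increments one fiber at a time. Except with negligible probability,

$$\Big|\sum_{j,t}c_j(t)\zeta_j(t)\Big|\lesssim\sqrt\theta\,|\bar c|_2+|\bar c|_\infty, \tag{19}$$

where $|\cdot|_p$ is the $\ell^p$ norm. Sums of independent, centered, bounded variables obey the same bound with $1$ in place of $\theta$. All the kernels below have derivatives bounded by powers of $N$. A union bound over a net of polynomial size therefore makes the estimates uniform in their arguments.

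The first bound in (16) follows from the moment assumption. For the second, the weights $K(x-x_j)/N$ have $|\bar c|_2^2$ and $|\bar c|_\infty$ at most $CR^{-d}$. By (4), $R^{-d}\le C\epsilon^2$. Uniformity in $f$ follows from monotonicity and a net in the values of $Q$.

For (17), the weights are $c_j=N^{-1}K(x-x_j)K(x_j-y)K(x_j-y')$, and the resulting bound must be integrated over $y$ and $y'$. Tile the torus by cubes of side about $\ell$, and let $S$ be the sum over the cubes of the largest weight in each. Then $|\bar c|_2\le CR^{d/2}S$ and $|\bar c|_\infty\le S$. By (K1), $\iint S\,dy\,dy'\le C/(N\ell^d)=CR^{-d}$. Since $R^{-d/2}\le C\epsilon$, this proves (17).

For $X_N$ we have $|\bar c|_2^2\le C\sum_k\chi_k^2\lesssim1$. For $U$ we have $\bar c_j\le C\epsilon^2G(x-x_j)$, where $G=\epsilon\sum_{m\ge0}e^{-\epsilon m}K^{*(2m+1)}$. Its Fourier coefficients obey $|\hat G_k|\le C|\hat K_k|^{1/2}(1+|k|)^{-d/2}$. So $\int G^2\lesssim1$ and $\|G\|\le C\ell^{-d/2}\le C/\epsilon$. Thus $|\bar c|_2\lesssim1$ and $|\bar c|_\infty\le C\epsilon$, which proves (18). ∎

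From now on we work on the event of Lemma 3.

### Far from the critical point

Suppose that all fibers weaker than $f$ are broken. By (16), every load is then at least $f'=\sigma/(Q(f)+\iota)$, with $\iota\lesssim\epsilon$. If $f\le\epsilon^{-1/4}$ and $|f/f_c-1|\ge\theta/5$, then $\sigma_c-fQ(f)\ge c\theta^2$. Both $f\iota$ and $|\sigma-\sigma_c|$ are $o(\theta^2)$, so $f'-f\ge c\theta^2$. This has three consequences.

- The true bundle breaks all fibers weaker than $f_-$ within $t_0=O(\epsilon^{-1/2})$ steps.
- The lower clip of the auxiliary bundle is never active.
- Once all loads exceed $f_c(1+\theta/5)$, the true bundle fails within $O(\epsilon^{-3/4})$ steps.

Both delays are $o(1/\epsilon)$. By monotonicity,

$$n(t+t_0)\le\tilde n(t)\ \text{ always},\qquad \tilde n(t)\le n(t)\ \text{ until the upper clip first acts}. \tag{20}$$

### One step of the recursion

Write the order parameter of the auxiliary bundle as $X_N+U(t)+w_N(t)$. Its next density is

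$$K\big[\mu_{Z(t+1)}\,Q(\min(f,f_+))\big],\qquad f=\sigma K(1/\rho).$$

With the realized $Z(t+1)$ held fixed, this formula defines a map $\mathcal R_t$ on all $w$ with positive density, and $w_N(t+1)=\mathcal R_tw_N(t)$. The map *preserves order*, because $Z\ge0$.

Let $A_N=a\theta/(2\epsilon)$. By (16), $w_N(0)=A_N(1+o(1))$ uniformly. We call $-\frac34A_N\le w\le2A_N$ the *window*. The upper clip is inactive when $w\ge-\frac34A_N$. Define

$$\mathcal B(\phi,\psi)=a^{-1}K(\phi\psi)+(1-a^{-1})K\phi\,K\psi,$$

$$W_N=\mathcal B(X_N,X_N)-Y_NKX_N-C_N,\qquad V_Nw=2\mathcal B(X_N,w)-Y_NKw,$$

and $J_{0,N}=J+\Gamma\hat\xi_{N,0}$.

**Lemma 4.** *For $t\le N$ and $w$ in the window, in the supremum norm,*

$$\mathcal R_tw=K^2w+2\epsilon K\big[J_{0,N}-W_N-V_Nw-\mathcal B(w,w)\big]+O\big(\epsilon^{11/10}(1+\|w\|^2)\big). \tag{21}$$

*Proof.* Put $\phi=X_N+U(t)+w$ and $J'=J+C_N\lesssim1$. In the window, $\epsilon\|\phi\|\le C\theta$. The relative load $u=f/f_c-1$ satisfies

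$$u=-\frac{2\epsilon}aK\phi+\frac{4\epsilon^2}{a^2}K(\phi^2)-\frac{4\epsilon^2}aJ'+\dots,\qquad \frac{Q(f)}{n_c}=1-u+(1-a)u^2+O(u^3).$$

The new order parameter is therefore

$$\frac a{2\epsilon}(K\mu_Z-1)+K\Big[\mu_Z\Big(K\phi+2\epsilon\big(J'-\mathcal B(\phi,\phi)\big)\Big)\Big],$$

with an error $\lesssim\epsilon\theta(1+\|w\|^2)$. Insert $\mu_Z=\mu_1+\mu_z+\mu_\zeta$. Up to negligible terms,

$$\frac a{2\epsilon}K\mu_z+K^2X_N=X_N+2\epsilon\Gamma\hat\xi_{N,0},\qquad K[\mu_zK\phi]=2\epsilon K[Y_NK\phi].$$

By (15),

$$\frac a{2\epsilon}K\mu_\zeta+K^2U(t)=U(t+1)+O(\epsilon\|U\|).$$

This accounts for the displayed terms of (21). What remains is $K[\mu_\zeta K\phi]$, the term $2\epsilon K[(\mu_z+\mu_\zeta)(J'-\mathcal B(\phi,\phi))]$, and the terms in which $U$ multiplies $\mu_z$ or enters $\mathcal B$. By (17) and (18), each is $\lesssim\epsilon^{9/8}(1+\|w\|^2)$. ∎

### Convergence of the frozen noise

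**Lemma 5.** *The quadruple $(\hat\xi_{N,0},X_N,W_N,Y_N)$ converges in law to $(\hat\xi_0,X,W,0)$ in $\mathbb R\times(\mathcal C^{-\kappa})^3$. Almost surely, $X,W\in\mathcal C^{-r}$ for every $r>0$.*

*Proof.* We first compute the mean of $W_N$. We have $v=4\Gamma/a$ and $2\epsilon\Gamma\hat K_k=\chi_k(1-\hat K_k^2)$. Hence, with sums over $0<|k|\le\Lambda$,

$$\mathbb E\,\mathcal B(X_N,X_N)=\sum\chi_k^2\big[a^{-1}+(1-a^{-1})\hat K_k^2\big],\qquad \mathbb E\,Y_NKX_N=a^{-1}\sum\chi_k^2(1-\hat K_k^2).$$

Their difference is $C_N$ up to a negligible term. So $\mathbb EW_N$ is negligible.

Next, let $F$ be the centered version of $\sum q(k,k')\hat\xi_{N,k}\hat\xi_{N,k'}e^{2\pi i(k+k')x}$. It is a quadratic form in the independent, bounded $z_j$. By Parseval's identity on the lattice, the variance of a Littlewood–Paley block of $F$ is at most $C\sum|q|^2$, summed over the pairs with $k+k'$ in that block. All moments of such forms are controlled by the variance (hypercontractivity [22]). The embedding $B^{-3\kappa/4}_{p,p}\subset\mathcal C^{-\kappa}$, for large $p$, then gives

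$$\big(\mathbb E\|F\|_{-\kappa}\big)^2\le C\sum_{k,k'}(1+|k+k'|)^{-\kappa}|q(k,k')|^2. \tag{22}$$

The analogous bound holds for linear forms.

For $Y_N$ and for $Y_NKX_N$, the right side is $\lesssim\epsilon^2\Lambda^{d-\kappa}$. This tends to zero, because $1.01(d-\kappa)<2\alpha$.

For $\mathcal B(X_N,X_N)$ we have $|q|^2\le C|k|^{-d}|k'|^{-d}$, and $q\to\Gamma^2/(\omega_k\omega_{k'})$ pointwise. Moreover,

$$\sum_{k+k'=p}|k|^{-d}|k'|^{-d}\le C(1+|p|)^{-d}\ln(2+|p|).$$

So the sum in (22) is dominated by a convergent series. The modes above $m$ thus contribute an amount that vanishes as $m\to\infty$, uniformly in $N$. The finitely many other modes converge by the central limit theorem. The same argument applies to $X_N$.

For Gaussian noise, these estimates hold with any $r>0$ in place of $\kappa$. They construct $W$ and give the last assertion. ∎

## VI. Convergence to the scaling form

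We now prove the Theorem. By Skorokhod's representation, we may take the convergence in Lemma 5 to be almost sure. By the Borel–Cantelli lemma, the event of Lemma 3 occurs for all large $L$. Constants may now depend on the realization.

The operator $K$ is a contraction on each $\mathcal C^r$ and tends to $1$ on each Fourier mode. It therefore tends to $1$ in norm from $\mathcal C^r$ to $\mathcal C^{r'}$ when $r'<r$. With (10), this shows that $V_N\to2X$ in norm from $\mathcal C^\beta$ to $\mathcal C^{-\kappa}$. It also shows that $\|\mathcal B(w,w)-w^2\|\to0$ uniformly on bounded subsets of $\mathcal C^\beta$.

### Entering the critical region

Let $\mathcal L_N=(1-K^2)/2\epsilon$ and $H_N=\mathcal L_N+KV_N$. Summing the geometric series and using (10), we see that $(\mathcal L_N+\lambda)^{-1}K$ maps $\mathcal C^{-\kappa}$ to $\mathcal C^\beta$ with norm $O(\lambda^{-7/10})$, for $1\le\lambda\le1/\epsilon$. For a large fixed $\lambda$ we can thus solve

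$$(H_N+\lambda)h_N=\lambda,\qquad (H_N+\lambda)y_N=-KW_N,$$

with $\|h_N-1\|$ and $\|y_N\|$ as small as we wish, uniformly in large $N$. For $\psi=y_N+Ah_N$ in the window, Lemma 4 gives

$$\mathcal R_t\psi-\psi=2\epsilon\big[J_{0,N}+\lambda y_N+\lambda A(h_N-1)-K\mathcal B(\psi,\psi)\big]+o(\epsilon)(1+A^2).$$

After enlarging $A_0$, it follows that

$$-3\epsilon A^2h_N\le\mathcal R_t\psi-\psi\le-\epsilon A^2h_N\qquad(|A|\ge A_0). \tag{23}$$

Since $\mathcal R_t$ preserves order, the iteration $A\mapsto A-\epsilon A^2$ gives upper barriers and $A\mapsto A-3\epsilon A^2$ gives lower barriers. In one step, $1/A$ increases by $\epsilon(1+o(1))$ and $3\epsilon(1+o(1))$ respectively.

Start them from $\frac32A_N$ and $\frac12A_N$. For every sufficiently small fixed $s_1$ and all large $N$, we obtain

$$\frac1{2s_1}\le w_N(t_1)\le\frac3{s_1},\qquad t_1=\lfloor s_1/2\epsilon\rfloor, \tag{24}$$

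and $w_N\ge0$ at all earlier times.

### Inside the critical region

For fixed $\gamma\in\mathbb R$, $M\le\infty$ and $\psi_0\in\mathcal C^{2\beta}$, consider the scheme

$$\psi_{m+1}=K^2\psi_m+2\epsilon KF_N(\psi_m),\qquad F_N(\psi)=J_{0,N}+\gamma-W_N-V_N\psi-q_M(\psi). \tag{25}$$

*We claim that $\psi_{\lfloor s/2\epsilon\rfloor}$ converges in $\mathcal C^\beta$ to the solution of (11) with parameter $J+\gamma$ and initial value $\psi_0$, uniformly on compact subintervals of its lifetime.*

Indeed,

$$\psi_m=K^{2m}\psi_0+2\epsilon\sum_{i<m}K^{2(m-i)-1}F_N(\psi_i).$$

As maps $\mathcal C^\beta\to\mathcal C^{-\kappa}$, the $F_N$ are uniformly Lipschitz on bounded sets and converge uniformly there. Between the reversed spaces, $K^m$ has norm at most $C(m\epsilon)^{-3/10}$ on bounded time intervals.

Also, $K^m-e^{-m\epsilon\mathcal L}\to0$ in that norm when $m\epsilon$ stays in a compact subset of $(0,\infty)$. Low modes converge by (K2), and high modes are uniformly small by (10) with $b=2\beta+\kappa$. For the same reason, $(K^{m}-e^{-m\epsilon\mathcal L})\psi_0\to0$ in $\mathcal C^\beta$ uniformly down to time zero.

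The exact solution thus satisfies the discrete formula up to $o(1)$. The discrete singular Gronwall lemma proves the claim.

Now compare (25) with (21), using $q_M(\psi)\le\psi^2$. For large $N$, the scheme is an upper barrier for $w_N$ if $\gamma>0$. It is a lower barrier if $\gamma<0$ and $M=\infty$.

Start these barriers from the constants in (24). Let $N\to\infty$, then $\gamma\to0$, then $s_1\to0$. By Proposition 2, uniformly in $x$ and locally uniformly in $s$,

$$\liminf w_N(\lfloor s/2\epsilon\rfloor)\ge w(s)\quad(0<s<T),\qquad \limsup w_N(\lfloor s/2\epsilon\rfloor)\le w^M(s)\quad(s>0,\ M<\infty). \tag{26}$$

On compact subsets of $(0,T)$ we have $w^M=w$ for large $M$, so $w_N\to w$ there. The upper clip is inactive up to these times. By (20), the true density then lies between the auxiliary densities at times $t$ and $t-t_0$.

Since $\epsilon t_0\to0$, $U\to0$ and $X_N\to X$, statement 1 follows. So does $\liminf2\epsilon t_f\ge T$.

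### Collapse

Let $J<J_c$, $s>T$ and $A\ge A_0$. By Proposition 2(a) and (26), for large $N$,

$$w_N(\lfloor s/2\epsilon\rfloor)\le-2A\le y_N-Ah_N.$$

The upper barrier from (23) passes from $-A$ to $-A_N/2$ in at most $2/(\epsilon A)$ steps. The auxiliary density is then below $n_c(1-\theta/3)$ everywhere. By (20), $t_0$ steps later all true loads exceed $f_c(1+\theta/5)$. Failure follows after $o(1/\epsilon)$ more steps.

Thus $\limsup2\epsilon t_f\le s+4/A$. Letting $A\to\infty$ and $s\downarrow T$ gives $2\epsilon t_f\to T$.

### Survival

Let $J_c<J_1<J_2<J$, and let $w_*$ be a stationary solution for $J_1$. The solution $\psi$ with parameter $J_2$ starting from $w_*$ stays above $w_*$. Their difference solves a linear equation with operator $H+\psi+w_*$ and source $J_2-J_1$. By Lemma 1,

$$\psi(1)-w_*\ge(J_2-J_1)\int_0^1e^{-Cr}P_r1\,dr\ge c>0.$$

The corresponding scheme (25) is a lower barrier. For large $N$ it stays above $w_*-1$, and it is above $w_*$ after $\lfloor1/2\epsilon\rfloor$ steps. We may therefore restart it from $w_*$ repeatedly.

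Since $w_N(0)\ge w_*$, we get $w_N(t)\ge w_*-1$ for all $t\le N$. The upper clip never acts, and by (20) the true bundle still has intact fibers at time $N$. Every step that changes the state breaks a fiber, so the state is stationary by then. This proves statement 2.

Statement 3 follows by applying statement 2 to all rational $J$ and using monotonicity in $\sigma$. ∎

## VII. Nucleation field theory and the ELS limit

Formally, (7) is the gradient flow of

$$\mathcal H[\eta]=\int\Big[\tfrac12\eta\mathcal L\eta+\tfrac13{:}\eta^3{:}-(J+\Gamma\xi)\eta\Big]dx.$$

For $\alpha=2$ this is the spinodal Hamiltonian of [10] in a random field. The Theorem thus turns the analogy of [5,9] into a limit theorem. We record three consequences.

### Recovery of the ELS equation

Let $D\to\infty$ in (7). Then $X=O(1/D)$ and $W=O(1/D^2)$. We may take $\lambda=1$ in (12), with $h-1$ and $y$ of order $1/D$. Hence

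$$\Phi(A)/h=J_0-A^2+O\big((1+A^2)/D\big).$$

The barriers $y+A(s)h$ then squeeze $w$ onto the solution of $\partial_s\eta=J+\Gamma\hat\xi_0-\eta^2$, and $J_c\to-\Gamma\hat\xi_0$. This is (1) with a sample-dependent shift of $J$. The random term in (9) becomes Gaussian with variance $f_c^2n_c(1-n_c)/N$, in agreement with Daniels [3].

### The strength is not Gaussian

At finite $D$, weak samples are more likely than any Gaussian law allows:

$$\lim_{x\to\infty}x^{-2}\ln\Pr(J_c\ge x)=0. \tag{27}$$

To prove this, fix $B>0$ and a smooth positive $g$ with $\int g^2=1$ and $\int g<1/B$. Replace $\xi$ by $\xi-tg$, with $t>0$. Moving a smooth function between $X$ and $w$ leaves ${:}\eta^2{:}$ unchanged. A stationary solution for the new noise therefore obeys, with the original $H$ and $W$,

$$Hw+W+w^2=J+\Gamma\hat\xi_0-t\Gamma g.$$

Pair this with $g_\lambda=\lambda(H+\lambda)^{-1}g$. By the Neumann series, $g_\lambda\to g$ uniformly as $\lambda\to\infty$. For large $\lambda$ it is thus positive, with $\int gg_\lambda>B\int g_\lambda$. The function $Hg_\lambda$ is continuous, and

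$$wHg_\lambda+w^2g_\lambda\ge-\frac{(Hg_\lambda)^2}{4g_\lambda}.$$

It follows that $J_c(\xi-tg)\ge t\Gamma B-C(\xi)$, with $C(\xi)$ finite and independent of $t$.

Choose $C_0$ with $\Pr(C(\xi)\le C_0)\ge1/2$. The Cameron–Martin formula and the Cauchy–Schwarz inequality give $\Pr(\xi-tg\in E)^2\le e^{t^2}\Pr(\xi\in E)$ for every event $E$. Hence

$$\Pr(J_c\ge t\Gamma B-C_0)\ge\tfrac14e^{-t^2}.$$

As $B$ is arbitrary, (27) follows.

### Planar bundles with $1/r^3$ load sharing

Take $d=2$ and $\hat\varphi=e^{-|p|}$, so that $R=D\sqrt L$. Then $X$ is a multiple of the Gaussian free field, and

$$C_N=4\Gamma^2\epsilon^2\sum_{k\ne0}\big(e^{4\pi\ell|k|}-1\big)^{-2}=\frac{\Gamma^2}{2\pi D^2}\ln\frac1\ell+O(1).$$

Equation (9) becomes

$$\sigma_N=\sigma_c\Big[1-\frac{av^2}{8\pi}\,\frac{\ln R}{R^2}+O(R^{-2})\Big]. \tag{28}$$

For uniform thresholds, $\sigma_N=\frac14-\frac{\ln R}{32\pi R^2}+O(R^{-2})$. The deterministic shift exceeds the sample-to-sample fluctuations by a logarithm.

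## VIII. Discussion

We have derived a spatial, stochastic mesoscopic equation from the breaking rule of a fiber bundle. It has the same form for all admissible thresholds and kernels, and it gives the limit laws of the damage field, the failure time and the strength. The equation of [9] is its limit of infinite range.

The noise is obtained without detailed balance. It records which fibers have thresholds above $f_c$, while the randomness of the later breaking events vanishes in the limit. It is therefore quenched and additive. This differs from the time-dependent, multiplicative noise of compact directed percolation, with which ELS was compared in [9].

The result concerns the history-independent rule (3), with a range that grows as in (4). It does not cover nearest-neighbor load sharing, avalanche statistics, or infinite volume at fixed range, where rare regions are expected to dominate [14].

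The range in (4) diverges for all $d<4\alpha$. For $\alpha=2$, this bound matches the upper critical dimension eight proposed for disordered spinodals [11,14]. We expect a renormalized form of (7) to hold also for $2\alpha<d<4\alpha$, but have not proved it.
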